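\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{decl}[thm]{Declaration}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\one}{\mathbf 1}
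\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\Large\bf CORRESPONDENCES OF BRAIDED CATEGORIES}\\[.7em]
{\Large\bf WITHOUT SEMISIMPLICITY OR RIGIDITY}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}{\bf Abstract}\\[1mm]
A commutative algebra $L$ in a product $\cQ\bt\cH$ of braided categories has a
braided category $\cG$ of local modules. Fr\"ohlich, Fuchs, Runkel and Schweigert
gave a formula that recovers $\cQ$ from $\cG$ and $\cH$ when $L$ meets $\cQ$
trivially. They assumed that $\cH$ is semisimple and modular, that $\cQ$ is
ribbon, that $L$ is symmetric special Frobenius, and a condition on traces. We
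prove that the formula holds if and only if $L$ is simple. Here $\cH$ is any
non-degenerate braided tensor category of moderate growth, not necessarily
semisimple or finite, and $\cQ$ is any locally finite braided category with
simple unit and right exact tensor product, not necessarily rigid. On the way we
show that simple commutative algebras in braided tensor categories of moderate
growth have rigid module categories, and we prove a mirror equivalence theorem
without semisimplicity.
\end{quote}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the reconstruction of one factor in a product of
braided categories from a category of local modules. The main result is
Theorem~\ref{thm:main}. Its proof passes through two statements about
commutative algebras, Theorems~\ref{thm:exact} and~\ref{thm:mirror}, which are
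of independent interest. We first describe the problem.

\subsection{Inverting a correspondence}

Let $\cQ$ and $\cH$ be braided categories and $L$ a commutative algebra in their
product. The local $L$-modules form a braided category
\begin{equation}\label{eq:G}
  \cG=(\cQ\bt\cH)^{\loc}_L .
\end{equation}
Fr\"ohlich, Fuchs, Runkel and Schweigert \cite{FFRS} regard \eqref{eq:G} as a
correspondence and solve it for $\cQ$. Suppose that $L$ is \emph{$\cQ$-haploid},
meaning that the tensor unit is its largest subobject of the form $U\bt\one$.
Let $\Hb$ be $\cH$ with the reversed braiding, $T$ the canonical algebra in
$\cH\bt\Hb$, and $L'$ the local part of the $L$-module $T\ot L$. Theorem~7.6 of
\cite{FFRS} states that
\begin{equation}\label{eq:coset}
  \cQ\;\simeq\;(\cG\bt\Hb)^{\loc}_{L'}
\end{equation}
under the following hypotheses: $\cH$ is a semisimple modular category, $\cQ$ is
a ribbon category, $L$ is a symmetric special Frobenius algebra, and every
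non-zero idempotent in $\cQ\bt\cH\bt\Hb$ has non-zero trace. The last
hypothesis excludes all non-semisimple finite ribbon categories, whose
projective objects have dimension zero.

We work with locally finite abelian categories over an algebraically closed
field of any characteristic. Of $\cQ$ we ask only that its unit be simple and
its tensor product right exact. Of $\cH$ we ask that it be rigid and
non-degenerate, and that lengths of tensor powers grow at most exponentially.
For every $\cQ$-haploid commutative algebra $L$ we then prove:
\begin{equation}\label{eq:iff}
  \text{the equivalence \eqref{eq:coset} holds}\quad\Longleftrightarrow\quad
  L\text{ is simple.}
\end{equation}
If $\cH$ is not finite, $T$ and $L'$ are ind-objects, and the right hand side of
\eqref{eq:coset} means modules of finite length.

The growth condition is automatic for finite $\cH$. It is used only to control
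the subalgebra $B=L\cap\cH$, and it can be omitted whenever $B$ has a rigid
module category, for instance if $B=\one$. We do not know whether it can be
omitted in all cases. The theorem fails if $\cH$ is allowed to be degenerate, or
$L$ to have infinite length (Remark~\ref{rem:sharp}).

\subsection{Dualities and mirror equivalence}

Traces, Frobenius--Perron dimensions and the idempotents of a special Frobenius
algebra are not available in this setting. It is not even clear at the outset
that $L$ has a dual. Our first task is therefore to construct duals.

Proposition~\ref{prop:cramer} does this for subobjects of a rigid central object
in a monoidal category with simple unit. Its input is a linear relation between
$n!$ morphisms, which exists as soon as the relevant spaces grow only
exponentially. One consequence is Theorem~\ref{thm:exact}: in a braided tensor
category of moderate growth, a commutative algebra without zero divisors is
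simple and has a rigid module category. This applies to $B$.

A second consequence is Theorem~\ref{thm:mirror}, which determines the structure
of a simple $\cQ$-haploid algebra $L$. There are \emph{finite} tensor
subcategories $\cQ_0\subset\cQ$ and $\cH_0\subset\cH^{\loc}_B$ and a
braid-reversing equivalence between them, and $L$ is the canonical algebra of
this equivalence.

\subsection{Bimodules and local modules}

The algebra $L'$ is studied through the $L$-bimodules in $\cQ\bt\cH$. The two
$\alpha$-inductions combine into a functor from $\cQ\bt\cH\bt\Hb$ to bimodules.
Non-degeneracy of $\cH$ implies that the image of this functor generates all
bimodules (Lemma~\ref{lem:generate}). We deduce that $L$-bimodules are the same
as $L'$-modules (Proposition~\ref{prop:bimod}). Under this identification,
locality over $L'$ provides a descent datum along $\one\to L$, and the descended
object lies in $\cQ$.

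\subsection{Coset theories}

In the coset construction of conformal field theory, $\cG$ and $\cH$ are
representation categories of a chiral algebra and of a subalgebra, and $\cQ$ is
a representation category of the commutant. Hypotheses on $\cQ$ thus concern the
very category that one wants to compute. Our result allows logarithmic theories,
and it turns such hypotheses into conclusions. If $\cG$ and $\cH$ are finite
tensor categories, or fusion categories, then so is $\cQ$
(Corollary~\ref{cor:inherit}). The existence of a suitable braided category of
modules for the commutant remains an input.

\subsection{Relation to earlier work}

The formula \eqref{eq:coset}, the algebra $L'$ and the notion of
$\cQ$-haploidity are due to \cite{FFRS}. That paper also admits additive
categories $\cQ$ that are not abelian. In Remark~\ref{rem:additive} we observe
that the condition on traces is superfluous there as well.

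Local modules go back to Pareigis \cite{Pa}, and their relation to monoidal
centers to Schauenburg \cite{Sc}. They have been studied for fusion categories
in \cite{DMNO}, and for non-semisimple finite tensor categories by Laugwitz and
Walton \cite{LW} and by Shimizu and Yadav \cite{SY1,SY2}. The structural results
of \cite{SY2} rest on Frobenius--Perron dimensions, and so need a finite rigid
ambient category. Criteria for transferring rigidity between a
Grothendieck--Verdier category and its local modules are given in \cite{CMSY}.

For finite tensor categories, Theorem~\ref{thm:exact} is a special case of a
theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, which does not need
commutativity or a braiding. Coulembier and Sherman \cite{CS} show that the
theorem of \cite{CSZ} does not extend to all tensor categories. For fusion
categories, Theorem~\ref{thm:mirror} is contained in the classification of
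\'etale algebras in a product by Davydov, Nikshych and Ostrik \cite{DNO}. The
mirror equivalence theorems of Creutzig, Kanade and McRae \cite{CKM} and of
McRae \cite{Mc1} allow infinite direct sums, which we do not, but they assume
that the algebra decomposes semisimply.

The idea of deriving rigidity from the growth of morphism spaces is due to
Etingof and Penneys \cite{EP}. It has recently been extended to abelian pivotal
braided r-categories with simple unit \cite{Mc2}. Proposition~\ref{prop:cramer}
is a result of the same kind for categories that have neither a braiding nor a
duality functor. The proof of Lemma~\ref{lem:generate} adapts the Hopf module
argument of Larson and Sweedler \cite{LS}. The description of $L'$ through
bimodules is a relative form of the full center of an algebra \cite{Da}, and the
use of descent follows the idea behind the Morita invariance of the center
\cite{Sc}.

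%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras in abelian monoidal categories}

\subsection{Categories and their products}

Our general reference is \cite{EGNO}.

\begin{decl}
(i) The ground field $\Bbbk$ is algebraically closed. Categories and functors
are $\Bbbk$-linear, and associators are suppressed.

(ii) A \emph{pre-tensor category} is a locally finite abelian monoidal category
whose tensor product is right exact in each variable. An object $X$ is
\emph{rigid} if it has a left dual $X^*$, with evaluation
$\ev\colon X^*\ot X\to\one$, and a right dual ${}^*X$. A \emph{tensor category}
is a pre-tensor category with simple unit in which every object is rigid.

(iii) \emph{Subcategories} are full and closed under finite direct sums and
subquotients.
\end{decl}

We write $X^n$ for the $n$th tensor power of $X$, $\ell(X)$ for its length, and
$\langle X\rangle$ for the smallest subcategory containing it. A locally finite
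category is finite if and only if it is of the form $\langle X\rangle$, and
subcategories of finite categories are finite. One has
$\dim\Hom(M,M')\le\ell(M)\ell(M')$. By right exactness, for every finite
subcategory $\cF$ of a pre-tensor category there is a constant $a$ with
\begin{equation}\label{eq:length}
  \ell(M\ot M')\le a\,\ell(M)\,\ell(M')\qquad(M,M'\in\cF).
\end{equation}
A tensor category has \emph{moderate growth} if for every $X$ the sequence
$\ell(X^n)$ grows at most exponentially. By \eqref{eq:length}, finite tensor
categories have this property.

Tensoring with a rigid object is exact, and the dual of an epimorphism is a
monomorphism. If the unit is simple, the evaluation of a non-zero rigid object
is epi, so that tensoring with the object or its dual kills no non-zero object.
Morphisms that correspond under a duality adjunction are called \emph{mates}.

The center $\cZ(\cM)$ of a monoidal category consists of objects $X$ with a
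half-braiding $\sigma_{X,M}\colon X\ot M\to M\ot X$. In a category with braiding
$c$, two objects \emph{centralise} each other if $c_{Y,X}c_{X,Y}=\id$. An object
is \emph{transparent} if it centralises all objects. A braided tensor category
$\cH$ is \emph{non-degenerate} if every transparent object is a direct sum of
copies of $\one$. We write $\Hb$ for $\cH$ with the braiding $c^{-1}_{Y,X}$.

The ind-completion of $\cX$ is denoted by $\wh\cX$. Its objects of finite length
form $\cX$. Tensor products, braidings and right exact functors extend to
ind-completions, and the extended functors have right adjoints.

The Deligne product $\cX\bt\cY$ of braided pre-tensor categories is a braided
pre-tensor category, by its universal property for right exact functors. It is a
tensor category if both factors are. Every object is a quotient of some
$X\bt Y$. If $\cX$ is realised as comodules over a coalgebra, then $\cX\bt\cY$
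consists of the comodules in $\cY$ over the same coalgebra. Thus every object
has an \emph{underlying object} in $\cY$, on which tensor products and braidings
with objects $\one\bt Y$ can be computed. If both units are simple, we regard
$\cX$ and $\cY$ as subcategories of $\cX\bt\cY$.

\subsection{Local modules and $\alpha$-induction}

Let $\cX$ be a braided pre-tensor category or its ind-completion, and let
$(K,m,\eta)$ be a commutative algebra in $\cX$. It is \emph{simple} if it is
non-zero and has no ideals other than $0$ and $K$. We denote the category of
right modules $M=(\dot M,\rho)$ by $\cX_K$, often omitting the dot. There are two
fully faithful functors $\iota^\pm$ from $\cX_K$ to the monoidal category
${}_K\cX_K$ of bimodules, given by the left actions
\begin{equation}
  \lambda^+=\rho\circ c^{-1}_{M,K},\qquad \lambda^-=\rho\circ c_{K,M}.
\end{equation}
Both images are closed under subquotients and under $\ot_K$. We give $\cX_K$ the
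monoidal structure induced by $\iota^+$. The one induced by $\iota^-$ is its
reverse, because $c_{M,M'}$ induces an isomorphism of right modules
\begin{equation}\label{eq:reverse}
  M\ot_K\iota^-M'\;\cong\;M'\ot_K\iota^+M .
\end{equation}
The induction functor $F\colon X\mapsto X\ot K$ lifts to a braided functor
$\cX\to\cZ(\cX_K)$. Under the identifications $FX\ot_KM=X\ot M$ and
$M\ot_KFX=M\ot X$, the half-braiding is $\sigma_{FX,M}=c_{X,M}$.

A module is \emph{local} if $\lambda^+=\lambda^-$. Local modules are closed
under sums and subquotients, and form a braided category $\cX_K^{\loc}$
\cite{Pa}. If $K\to K'$ is a morphism of commutative algebras, then $K'$ is a
commutative algebra in $\cX_K^{\loc}$. Directly from the definitions,
\begin{equation}\label{eq:transitive}
  (\cX_K^{\loc})^{\loc}_{K'}\simeq\cX^{\loc}_{K'},\qquad
  (\cX\bt\cY)^{\loc}_{K\bt\one}\simeq\cX_K^{\loc}\bt\cY .
\end{equation}
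The following characterisation is well known, compare \cite{Sc,DMNO}.

\begin{lem}\label{lem:local}
A $K$-module $N$ is local if and only if it has a half-braiding $\tau$ in
$\cX_K$ with $\tau_{N,FX}=\sigma^{-1}_{FX,N}$ for all $X$. Such a half-braiding
is unique, and the braiding of two local modules is $c_{N',N}=\tau_{N,N'}^{-1}$.
\end{lem}

\begin{proof}
If $N$ is local, the inverse of \eqref{eq:reverse} with $M'=N$ is such a
half-braiding. It is unique because every module is a quotient of an induced
one. Conversely, naturality of $\tau$ with respect to $m\colon FK\to K$ reads
$\lambda^+\circ c^{-1}_{K,N}=\rho$, which is locality.
\end{proof}

In particular, if $\cX_K$ is rigid then so is $\cX_K^{\loc}$, since centralisers
in $\cZ(\cX_K)$ are closed under duals.

For $(X,\sigma)\in\cZ(\cX)$, the right module $X\ot K$ is a bimodule with left
action $(\id\ot m)(\sigma_{X,K}^{-1}\ot\id)$. This defines a braided functor
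\cite{Sc}
\begin{equation}\label{eq:Zbimod}
  \cZ(\cX)\to\cZ({}_K\cX_K),
\end{equation}
where the half-braiding of $X\ot K$ with a bimodule $N$ is $\sigma_{X,N}$. For
the half-braidings $c_{X,-}$ and $c^{-1}_{-,X}$ one obtains the two
\emph{$\alpha$-inductions} $\alpha^\pm(X)=\iota^\pm FX$.

If the object $K$ is rigid, then $K^*$ is a right module and ${}^*K$ is a left
module. The functor $-\ot K^*$ is right adjoint to forgetting the right action,
and every module $M$ embeds in $\dot M\ot K^*$. For a simple algebra in a tensor
category, the module $K^*$ is simple.

\subsection{Recognising categories of modules}

Let $\cX$ and $\cY$ be pre-tensor categories or ind-completions of such, and let
$G\colon\cX\to\cY$ be a monoidal functor with a right adjoint $R$. Then $R$ is
lax monoidal, $K=R(\one)$ is an algebra, and there are \emph{projection
morphisms}
\[
  \kappa_{W,N}\colon\ W\ot R(N)\to R(GW\ot N).
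\]
They are invertible for rigid $W$. The next lemma is a variant of
\cite[Proposition 6.1]{BN} that does not assume rigidity.

\begin{lem}\label{lem:affine}
Suppose that there is an epimorphism $p\colon P\to\one$ in $\cY$ such that
\begin{enumerate}
\item[(a)] $R(p)$ is epi;
\item[(b)] $R(-\ot P)$ is right exact and all $\kappa_{W,N\ot P}$ are invertible;
\item[(c)] every object of $\cY$ is a quotient of some $GW$.
\end{enumerate}
Then $R$ lifts to an equivalence $\cY\to\cX_K$ under which $G$ becomes
induction. If $\cX$ is braided and $G$ lifts to a braided functor to $\cZ(\cY)$,
then $K$ is commutative, the equivalence is monoidal, and it identifies the
half-braidings of $GW$ and $FW$.
\end{lem}

\begin{proof}
The composite $R(N)\ot R(P)\to R(N\ot P)\to R(N)$ equals $\id\ot R(p)$ followed
by the action of $K$. So $R(\id_N\ot p)$ is epi by (a). For an epimorphism
$N\to N'$, the composite $R(N\ot P)\to R(N'\ot P)\to R(N')$ is therefore epi by
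(b), and it factors through $R(N)$. Hence $R$ is exact.

Every $N$ has a presentation $N_1\ot P\to N\ot P\to N\to0$, so all
$\kappa_{W,N}$ are invertible. Thus the monad $RG$ is $-\ot K$. By (c), $R$
kills no non-zero object, and Beck's theorem gives the equivalence.

In the braided case let $\epsilon\colon GRN\to N$ be the counit. Naturality of
the half-braiding gives
\[
  \sigma_{GW,N}\circ(\id\ot\epsilon)=(\epsilon\ot\id)\circ G(c_{W,RN}).
\]
This identifies the half-braidings. It also shows that $K$ is commutative and
that the left action of $K$ on $R(N)$ is $\lambda^+$. The resulting morphism
$R(N)\ot_KR(N')\to R(N\ot N')$ is invertible for $N=GW$, and hence for all $N$
by (c) and right exactness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dualities from growth conditions}

In this section $\cM$ is a pre-tensor category with simple unit. Every non-zero
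morphism $d\colon Z\to\one$ is then epi, and so are $d\ot\id$ and $\id\ot d$.

\subsection{Locally split subobjects}

\begin{defn}
A subobject $N\subset X$ is \emph{locally split} if there are non-zero morphisms
$d\colon Z\to\one$ and $d'\colon Z'\to\one$ such that $d\ot\id_N$ factors through
$Z\ot N\to Z\ot X$, and $\id_N\ot d'$ factors through $N\ot Z'\to X\ot Z'$.
\end{defn}

If $N\subset X$ is locally split and $N'\subset N\subset N''\subset X$, then
$N/N'\subset N''/N'$ is locally split, by restriction and passage to quotients.

\begin{lem}\label{lem:split}
Let $X$ be rigid and $u\colon N\to X$ a locally split subobject. Then $N$ and
$X/N$ are rigid, and both duals of $u$ are epi.
\end{lem}

\begin{proof}
By symmetry it suffices to treat left duals.

1) Consider $e\colon Y\ot M\to\one$ with the property that $e(f\ot\id_M)=0$
implies $f=0$. Suppose that $h\colon Z\to M\ot Y$ and $0\ne d\colon Z\to\one$
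satisfy
\begin{equation}\label{eq:zig}
  (\id_M\ot e)(h\ot\id_M)=d\ot\id_M .
\end{equation}
We claim that $e$ is the evaluation of a duality. For
$f=(e\ot\id_Y)(\id_Y\ot h)-\id_Y\ot d$, equation \eqref{eq:zig} gives
$e(f\ot\id_M)=0$. Hence
\begin{equation}\label{eq:zag}
  (e\ot\id_Y)(\id_Y\ot h)=\id_Y\ot d .
\end{equation}
Computing $(\id\ot e\ot\id)(h\ot h)$ by \eqref{eq:zig} and by \eqref{eq:zag}
gives $d\ot h=h\ot d$. Therefore $h|_{\ker d}\ot d=0$, and $h$ vanishes on
$\ker d$. Write $h=b\circ d$. Cancelling $d$ in \eqref{eq:zig} and
\eqref{eq:zag} shows that $b$ is a coevaluation.

2) Choose $g\colon Z\ot X\to N$ with $g(\id\ot u)=d\ot\id_N$ and $d\neq0$. Let
$N^\perp\subset X^*$ be the largest subobject that pairs to zero with $N$. Step 1
applies to the pairing of $Y=X^*/N^\perp$ with $N$, where $h$ is induced by the
mate $Z\to N\ot X^*$ of $g$. So $N^*=X^*/N^\perp$, and $u^*$ is the projection.

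3) The morphism $d\ot\id_X-ug$ vanishes on $Z\ot N$. Its mate $Z\to X\ot X^*$ is
thus killed by $\id\ot u^*$, and factors through $X\ot N^\perp$. Let $h$ be the
resulting morphism $Z\to(X/N)\ot N^\perp$. It satisfies \eqref{eq:zig} for the
pairing $N^\perp\ot(X/N)\to\one$, and step 1 gives $(X/N)^*=N^\perp$.
\end{proof}

\subsection{Subobjects of central objects}

Let $(X,\sigma)\in\cZ(\cM)$ with $X$ rigid. The braid group acts on $X^n$ through
$\sigma_{X,X}$. For $1\le j\le n$ we use the braids
\begin{equation}\label{eq:t}
  t_j=\sigma^{-1}_{X^{j-1},X}\ot\id_{X^{n-j}} ,
\end{equation}
which move the first factor to position $j$. Let $u\colon N\to X$ be any
subobject in $\cM$, not necessarily central. By naturality of the
half-braiding, $t_j$ maps $N\ot X^{n-1}$ onto $X^{j-1}\ot N\ot X^{n-j}$. Denote
by $V_n\subset\Hom(N^n,X^n)$ the span of the morphisms $\beta\circ u^{\ot n}$,
with $\beta$ a braid.

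\begin{prop}\label{prop:cramer}
Suppose that $\dim V_n<n!$ for some $n$, and that one of the following holds:
\begin{enumerate}
\item[(a)] for all $j\le n$, every element of $V_n$ factors through
  $X^{j-1}\ot N\ot X^{n-j}$, and this is so for every $n$;
\item[(b)] $X/N$ embeds in a rigid object.
\end{enumerate}
Then $N\subset X$ is locally split.
\end{prop}

\begin{proof}
A \emph{relation of length $n$} consists of a rigid object $W$ and morphisms
$\xi_1,\dots,\xi_n\colon Z\to X^{n-1}\ot W$ such that $\xi_n\ne0$ and
\begin{equation}\label{eq:relation}
  \sum_{j=1}^n(t_j\ot\id_W)\circ(u\ot\xi_j)=0 .
\end{equation}
Call it \emph{good} if $\xi_1,\dots,\xi_{n-1}$ factor through
$X^{n-2}\ot N\ot W$.

1) Relations exist. If all the maps $V_{r-1}^{\oplus r}\to V_r$ given by
$(\xi_j)\mapsto\sum_jt_j(u\ot\xi_j)$ were injective, we would have
$\dim V_r\ge r!$ for all $r$. Take a non-zero element of a kernel, and let $n$ be
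the largest index with $\xi_n\ne0$. This is a relation of length $n$ with
$W=X^{r-n}$. In case (a) it is good.

2) In case (b), let $q\colon X\to X'$ have kernel $N$, with $X'$ rigid. Take a
relation of minimal length $n$, and apply $q$ to the $n$th factor in
\eqref{eq:relation}. The $n$th term vanishes. For $j<n$ the braid $t_j$ does not
involve the $n$th factor. Hence the morphisms $(\id\ot q\ot\id_W)\xi_j$ with
$j<n$ satisfy \eqref{eq:relation} for $n-1$ and the rigid object $X'\ot W$. By
minimality they all vanish, so the relation is good.

3) Given a good relation, set $W'=X^{n-1}\ot W$ and
\[
  g=-\sum_{j<n}(t_n^{-1}t_j\ot\id_W)\circ(\id_X\ot\xi_j)\colon\ X\ot Z\to X\ot W' .
\]
For $j<n$ the morphism $(t_j\ot\id)(\id\ot\xi_j)$ lands in $X^{n-1}\ot N\ot W$,
so $g$ lands in $N\ot W'$. By \eqref{eq:relation}, $g(u\ot\id)=\id_N\ot\xi_n$ as
morphisms to $N\ot W'$. Now tensor on the right with ${}^*W'$ and evaluate. This
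shows that $\id_N\ot d'$ factors through $X\ot Z\ot{}^*W'$, where
$d'\colon Z\ot{}^*W'\to\one$ is the mate of $\xi_n$ and so is non-zero.

The hypotheses are unchanged when the tensor product is reversed and $\sigma$ is
replaced by $\sigma^{-1}$. This gives the other factorisation.
\end{proof}

\subsection{Commutative algebras without zero divisors}

Let $B$ be a commutative algebra in a braided tensor category $\cH$. In this
subsection, tensor products of modules are taken in $\cH_B$.

\begin{defn}
The algebra $B$ is a \emph{domain} if it is non-zero and the product of any two
non-zero ideals is non-zero. It is \emph{exact} if $\cH_B$ is a tensor category;
for us this includes simplicity. A module $M$ is \emph{faithful} if
$\id_M\ot d\ne0$ for every non-zero module morphism $d\colon Z\to B$.
\end{defn}

The following substitute for Nakayama's lemma does not assume that $B$ is simple.

\begin{lem}\label{lem:nakayama}
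Let $\cH$ have moderate growth. If $M$ is faithful and $M\ot M'=0$, then $M'=0$.
\end{lem}

\begin{proof}
Choose an epimorphism $q\colon FX\to M$, with kernel $u\colon N\to FX$. We have
$\dim\End(X^n)<n!$ for large $n$. As in step 1 above, there are therefore an $n$
and $\xi_1,\dots,\xi_n\in\End_\cH(X^{n-1})$, not all zero, with
\[
  \sum_{j=1}^n(\id_X\ot\xi_j)\circ t_j^{-1}=0 .
\]
Let $i$ be the smallest index with $\xi_i\ne0$. Apply $F$, precompose with
$\id_{FX^i}\ot u^{\ot(n-i)}$, and apply $q$ to the first factor. The terms with
$j>i$ vanish. Since $t_i$ acts invertibly on the first $i$ factors and $q$ is
epi, we obtain
\[
  \id_M\ot\xi=0,\qquad\text{where}\quad
  \xi=F(\xi_i)\circ(\id_{FX^{i-1}}\ot u^{\ot(n-i)}).
\]
The target of $\xi$ is rigid, so faithfulness applied to its mate gives $\xi=0$.

Now $M\ot M'=0$ means that $u\ot\id_{M'}$ is epi. Since
$FX^r\ot M'\cong M'\ot FX^r$, induction on $r$ shows that
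$u^{\ot r}\ot\id_{M'}$ is epi for all $r$. Hence $F(\xi_i)\ot\id_{M'}=0$. In
$\cH$ this morphism is $\xi_i\ot\id_{\dot M'}$, and so $M'=0$.
\end{proof}

\begin{thm}\label{thm:exact}
In a braided tensor category of moderate growth, every commutative algebra that
is a domain is exact. In particular, every simple commutative algebra is exact.
\end{thm}

\begin{proof}
A minimal non-zero ideal $I$ of the domain $B$ is faithful and satisfies
$I^2=I$. Thus $I\ot(B/I)=I/I^2=0$, and Lemma~\ref{lem:nakayama} gives $I=B$. So
$\cH_B$ has simple unit, and all non-zero modules are faithful.

By the same lemma, the object $Y=B^*\ot_B{}^*B$ is non-zero. The mate of the
projection $B^*\ot{}^*B\to Y$ in $\cH$ is a non-zero module morphism
$B^*\to FY$. It is mono because $B^*$ is simple. Every module $M$ embeds in
$\dot M\ot B^*$, and hence in an induced module.

Write $M=FX/N$, with $N$ a quotient of $FX'$. Then
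\[
  \dim\Hom_B(N^n,FX^n)\le\dim\Hom_\cH(X'^{\,n},X^n\ot B),
\]
which grows at most exponentially. By Proposition~\ref{prop:cramer}(b) and
Lemma~\ref{lem:split}, $M$ is rigid.
\end{proof}

\subsection{Finite subcategories}

The duals supplied by Lemma~\ref{lem:split} lie in the ambient category. We will
need to know that they stay inside a given finite subcategory.

\begin{lem}\label{lem:finite}
Let $\cF\subset\cM$ be a finite subcategory that contains $\one$ and is closed
under tensor products. Suppose that its objects are rigid in $\cM$ and that all
their subobjects are locally split. Then $\cF$ is closed under duals, and so is a
finite tensor category.
\end{lem}

\begin{proof}
For $E\in\cM$ the functor $M\mapsto E\ot M^*$ is exact on $\cF$. It is left exact
because $\Hom(W,E\ot M^*)=\Hom(W\ot M,E)$, and it takes monos to epis by
Lemma~\ref{lem:split}. So for $E\neq0$ there is a constant $a_E$ with
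\begin{equation}\label{eq:compare}
  \ell(M)\le\ell(E\ot M^*)\le a_E\,\ell(M)\qquad(M\in\cF).
\end{equation}
Likewise $\ell(M\ot M')\ge\ell(M)\ell(M')$ on $\cF$.

Write $\cF=\langle N\rangle$. Let $S_0=\one,S_1,\dots,S_r$ be its simple objects,
and $I_i$ their injective hulls in $\cF$. Let $\mu$ be the spectral radius of the
matrix $a_{ij}=[S_j\ot N:S_i]$, and let $v\ne0$ be a non-negative vector with
$\sum_iv_ia_{ij}=\mu v_j$. The additive function $v(M)=\sum_iv_i[M:S_i]$
satisfies $v(M\ot N)=\mu\,v(M)$. In particular $v_i\le v(N)=\mu v_0$, so $\mu>0$
and we may normalise $v_0=1$. We claim that
\begin{equation}\label{eq:mu}
  \mu^{n-1}\le\ell(N^n)\le\mu^n .
\end{equation}
The first inequality follows from $\mu^n=v(N^n)\le\mu\,\ell(N^n)$. The second
follows from $\ell(N^n)^s\le\ell(N^{ns})$ by taking $s$th roots and letting
$s\to\infty$.

The largest subobject of $I_i\ot N^*$ in $\cF$ represents the exact functor
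$\Hom(-\ot N,I_i)$ on $\cF$. It is therefore $\bigoplus_jI_j^{\oplus a_{ij}}$.
Let $E_i$ be the quotient by it. In the real Grothendieck group of $\cM$, put
$\mathbf I=\sum_iv_i[I_i]$ and $\mathbf E=\sum_iv_i[E_i]$, and let $\phi$ be the
operator induced by the exact functor $-\ot N^*$. Then
$\phi\mathbf I=\mu\mathbf I+\mathbf E$, so
\[
  \phi^n\mathbf I=\mu^n\mathbf I+\sum_{j=0}^{n-1}\mu^{n-1-j}\phi^j\mathbf E .
\]
By \eqref{eq:compare} and \eqref{eq:mu}, the length of the left hand side is
$O(\mu^n)$. If $E_0\ne0$, the length of the right hand side is at least
$n\mu^{n-2}$. Hence $E_0=0$, and $N^*\subset I_0\ot N^*$ lies in $\cF$. By
exactness, so do the left duals of all objects of $\langle N\rangle$. Right duals
are treated symmetrically.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple algebras in product categories}

From now on $\cQ$ is a braided pre-tensor category with simple unit, $\cH$ is a
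braided tensor category, and $L$ is a commutative algebra in
\[
  \cC=\cQ\bt\cH .
\]
The letter $F$ denotes induction to $L$-modules. The largest subobject of $L$
that lies in $\cH$ is a subalgebra, which we denote by $B$.

\begin{defn}
The algebra $L$ is \emph{$\cQ$-haploid} if its unit $\one\to L$ is an isomorphism
onto the largest subobject of $L$ that lies in $\cQ$.
\end{defn}

Non-degeneracy of $\cH$ plays no role in this section.

\begin{thm}\label{thm:mirror}
Let $L$ be simple and $\cQ$-haploid. If $\cH$ has moderate growth, then $B$ is
exact. Whenever $B$ is exact, the following hold.

(i) The functor $F\colon\cQ\to\cC_L$ is fully faithful.

(ii) There are finite tensor subcategories $\cQ_0\subset\cQ$ and
$\cH_0\subset\cH_B^{\loc}$, and a braid-reversing tensor equivalence
$\Phi\colon\cH_0\to\cQ_0$ with $F\Phi(Y)\cong Y\ot_BL$. The algebra $L$ lies in
$\cQ_0\bt\cH_0$. It is the image of $\one$ under the right adjoint of the tensor
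functor $\cQ_0\bt\cH_0\to\cQ_0$, $U\bt Y\mapsto U\ot\Phi(Y)$.

(iii) For the tensor category $\cA=\cQ_0\bt\cH$, the functor
$-\ot_BL\colon\cH_B\to\cA_L$ is a monoidal equivalence.
\end{thm}

\begin{proof}
Non-zero ideals $I,I'$ of $B$ satisfy $IL=L=I'L$, and so $II'L=L$. Thus $B$ is a
domain, and the first assertion follows from Theorem~\ref{thm:exact}.

In steps 1--5 we assume $B=\one$. Tensor products of modules are taken in
$\cM=\cC_L$, which has simple unit. The letters $U$ and $X$ denote objects of
$\cQ$ and of $\cH$. The functor $F\colon\cH\to\cM$ is exact. It is fully
faithful, because $\Hom(FX,FY)=\Hom(Y^*\ot X,L)=\Hom(Y^*\ot X,B)$. We will use
\begin{equation}\label{eq:mate}
  \Hom_\cC(U\bt X,L)\cong\Hom_\cM(FU,FX^*),\qquad
  \sigma_{FX,FU}=\sigma_{FU,FX}^{-1}.
\end{equation}

1) Let $\cS$ be the class of images of morphisms $FU\to FX$. It contains the unit
and is closed under direct sums. Let $\cF$ be the subcategory of subquotients of
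objects of $\cS$. We claim that $\cF$ is finite.

Let $X_0\in\cH$ be the object underlying $L$. On underlying objects, a morphism
$U\bt X\to L$ is a finite family of morphisms $X\to X_0$. So it factors through
$U\bt Y$, where $Y$ is the image of a morphism $X\to X_0^{\oplus r}$. The
corresponding morphism $FU\to FX^*$ factors through $FY^*\subset FX^*$, and
$FY^*$ is a quotient of $(FX_0^*)^{\oplus r}$. Hence
$\cF\subset\langle FX_0^*\rangle$.

2) Let $N$ be the image of $f\colon FU\to FX$, and put $s=\sigma_{FX,FX}$. For
any module morphism $g\colon M\to FX$, naturality and \eqref{eq:mate} give
\begin{equation}\label{eq:slide}
  s\circ(g\ot f)=(f\ot g)\circ\sigma^{-1}_{FU,M}.
\end{equation}
Taking $g=f$, we see that the image $N_n$ of $f^{\ot n}$ is stable under the
braid group. So condition (a) of Proposition~\ref{prop:cramer} holds, and
$\dim V_n\le\dim\End(N_n)$. Moreover $N_n\in\cS$, and $N_{n+1}$ is a quotient of
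$N_n\ot N$. By \eqref{eq:length}, $\ell(N_n)$ grows at most exponentially.
Therefore $N\subset FX$ is locally split, and $N$ and $FX/N$ are rigid. It
follows that $\cS$ is closed under tensor products and that $N_n=N^n$.

3) Let $K\subset N$ be any submodule. By \eqref{eq:slide}, $s$ maps $K\ot N$ onto
$N\ot K$. By naturality of $\sigma_{FX,-}$, it maps $N\ot K$ into
$(K\ot FX)\cap(N\ot N)$. This intersection is $K\ot N$, since
$K\ot(FX/N)\to N\ot(FX/N)$ is mono. Comparing lengths, we find that $s$
interchanges $K\ot N$ and $N\ot K$.

The braid group thus permutes the subobjects $N^{j-1}\ot K\ot N^{n-j}$ of $N^n$.
It preserves their intersection, which contains the image of $K^n$. So
Proposition~\ref{prop:cramer}(a) applies to $K\subset FX$, with the same growth
bound as in step 2. By Lemma~\ref{lem:split} and the observation preceding it,
all objects of $\cF$ are rigid and all their subobjects are locally split. In
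particular tensoring with them is exact, so $\cF$ is closed under tensor
products. By Lemma~\ref{lem:finite}, $\cF$ is a finite tensor category.

4) Projective and injective objects of a finite tensor category coincide
\cite[Section 6.1]{EGNO}. A projective object of $\cF$ is a subquotient of some
$N\in\cS$, hence a direct summand of $N$, and so lies in $\cS$. Every object of
$\cF$ is both a quotient and a subobject of a projective one. Thus $\cF=\cS$.

For $N\in\cF$, dualising an embedding ${}^*N\subset FX$ gives an epimorphism
$FX^*\to N$. So $N$ is the image of a morphism $FX^*\to FX'$, and lies in the
essential image of $\cH$. Therefore $\cH_0=\{X\in\cH\mid FX\in\cF\}$ is a finite
tensor subcategory, and $F\colon\cH_0\to\cF$ is an equivalence.

Choose an epimorphism $U\bt X\to L$. The image of the corresponding morphism
$FU\to FX^*$ is $FY^*$ for a quotient $Y\in\cH_0$ of $X$. Hence $L$ is a quotient
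of $U\bt Y$, and $L\in\cQ\bt\cH_0$.

5) We apply Lemma~\ref{lem:affine} to $F\colon\cQ\to\cM_0=(\cQ\bt\cH_0)_L$. The
right adjoint $R$ takes a module to its largest subobject in $\cQ$, so
$R(L)=\one$. Let $P_0\to\one$ be a projective cover in $\cH_0$, and let
$p\colon FP_0\to L$ be its image under $F$.

Since $FP_0$ is a quotient of some $FU$, the morphism $R(p)$ is non-zero, hence
epi. This is (a). For $M\in\cQ\bt\cH_0$, the largest subobject of $M\ot P_0$ in
$\cQ$ is $\Hom_\cH({}^*P_0,M)$ with its comodule structure. It is exact in $M$,
because ${}^*P_0$ is projective. The projection morphisms are invertible for
$M=V\bt X$, and hence for all $M$. This is (b). Finally, every module is a
quotient of some $FU\ot FX$ with $X\in\cH_0$, and $FX\in\cS$. This is (c).

So $F\colon\cQ\to\cM_0$ is an equivalence, which proves (i). Let $\cQ_0$ be the
preimage of $\cF$, and let $\Phi$ be the composite
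$\cH_0\simeq\cF\simeq\cQ_0$. For $U=\Phi X$ and $V=\Phi Y$, naturality of the
half-braidings in their second argument identifies
\[
  F(c_{U,V})=\sigma_{FU,FV}\quad\text{with}\quad
  \sigma_{FU,FY}=\sigma^{-1}_{FY,FU}\quad\text{and with}\quad
  \sigma^{-1}_{FY,FX}=F(c^{-1}_{Y,X}).
\]
So $\Phi$ reverses the braiding. By \eqref{eq:mate}, every morphism $U\bt Y\to L$
with $Y\in\cH_0$ factors through $\Phi(Y^*)\bt Y$. Thus $L\in\cQ_0\bt\cH_0$, and
$(\cQ_0\bt\cH_0)_L=\cF\simeq\cQ_0$. Under this equivalence induction becomes the
functor in (ii), and the right adjoint of induction takes the unit to $L$.

6) Now let $B$ be any exact algebra. By Lemma~\ref{lem:local}, $\cH_B^{\loc}$ is
a braided tensor category. By \eqref{eq:transitive}, $L$ is a simple
$\cQ$-haploid commutative algebra in $\cQ\bt\cH_B^{\loc}$, and its largest
subobject in the second factor is the tensor unit. Its modules there form a full
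subcategory of $\cC_L$. Steps 1--5 give (i) and (ii).

The functor in (iii) is monoidal and right exact. It is fully faithful, by
rigidity of $\cH_B$ and because $\Hom_L(M\ot_BL,L)=\Hom_B(M,L)=\Hom_B(M,B)$. By
(ii) its essential image contains all $F(U\bt X)$ with $U\in\cQ_0$. Every object
of $\cA_L$ is the cokernel of a morphism between such modules.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bimodules and the algebra $L'$}

\subsection{Local induction of the canonical algebra}

In this subsection $L$ is any commutative algebra in $\cC$. Put
\[
  \cP=\cC\bt\Hb,\qquad \cB={}_L\cC_L,\qquad \cG=\cC_L^{\loc}.
\]
The functor $\pi\colon\cP\to\cC$, $C\bt X\mapsto C\ot X$, lifts to a braided
functor to $\cZ(\cC)$, where $C$ carries the half-braiding $c_{C,-}$ and $X$
carries $c^{-1}_{-,X}$. Composing with \eqref{eq:Zbimod} gives a braided functor
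\begin{equation}
  \alpha\colon\ \cP\to\cZ(\cB),\qquad
  \alpha(C\bt X)=\alpha^+(C)\ot_L\alpha^-(X).
\end{equation}
Let $R_\pi\colon\wh\cC\to\wh\cP$ and $R\colon\wh\cB\to\wh\cP$ be the right
adjoints of $\pi$ and of $\alpha$, the latter regarded as a functor to $\wh\cB$.

The \emph{canonical algebra} $T$ is the image of $\one$ under the right adjoint
of the tensor product functor $\cH\bt\Hb\to\cH$, extended to ind-completions. It
has finite length if $\cH$ is finite. By rigidity, this right adjoint has
invertible projection morphisms on both sides, so it is the exact functor
$X\mapsto(X\bt\one)\ot T$. Applying it to underlying objects gives $R_\pi$. Hence
$R_\pi(C)\cong C\ot T\cong T\ot C$, the functor $R_\pi$ is exact, and its
projection morphisms are invertible. In particular it takes $L$-modules in
$\wh\cC$ to $L$-modules in $\wh\cP$.

\begin{defn}\label{def:Psi}
For $U\in\wh\cQ$, let $\Psi(U)$ be the largest local submodule of the $L$-module
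$R_\pi(FU)=U\ot T\ot L$. We set $L'=\Psi(\one)$.
\end{defn}

In the setting of \cite{FFRS} this is the local induction of $T$ along $L$, by
\cite[Proposition 4.4]{FFRS}.

\begin{lem}\label{lem:Lprime}
(i) For every bimodule $N$, $R(N)$ is naturally a subobject of $R_\pi(N)$. For
$U\in\wh\cQ$ one has $R(\alpha^-U)=\Psi(U)$.

(ii) $L'=R(L)$ is a commutative subalgebra of $R_\pi(L)$ that contains $L$. Its
local modules in $\wh\cP$ are the same as its local modules in
$\wh{\cG\bt\Hb}$.

(iii) $L'$ is $\cG$-haploid: every morphism $M\bt\one\to L'$ with $M\in\cG$
factors uniquely through $L$.

(iv) If $L'$ is simple, then so is $L$.
\end{lem}

\begin{proof}
(i), (ii) Bimodule morphisms $\alpha(Z)\to N$ correspond to those morphisms
$f\colon\pi Z\to N$ that satisfy
\begin{equation}\label{eq:central}
  \rho\circ(f\ot\id_L)=\lambda\circ(\id_L\ot f)\circ\pi(c_{Z,L}).
\end{equation}
This gives $R(N)\subset R_\pi(N)$. For both functors, the lax monoidal structure
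combines $f\colon\pi Z\to N$ and $f'\colon\pi Z'\to L$ into $\rho(f\ot f')$. So
$R(L)$ is a subalgebra of $R_\pi(L)$, and $R(N)$ is an $R(L)$-submodule of
$R_\pi(N)$. By \eqref{eq:central} and naturality of the half-braiding of $\pi Z$,
the algebra $R(L)$ is commutative. It contains $L$, because $\id_L$ satisfies
\eqref{eq:central}.

For $N=\iota^-M$, condition \eqref{eq:central} becomes
$\rho(f\ot\id)=\rho(f\ot\id)\circ\pi(c_{L,Z}c_{Z,L})$. Thus $R(\iota^-M)$ is the
largest subobject of $R_\pi(M)$ on which the action of $L$ is unchanged by the
double braiding. Being a submodule, it is the largest local submodule. The last
assertion of (ii) follows from \eqref{eq:transitive}.

(iii) For local $M$ we have
$\Hom_L(M\bt\one,L')=\Hom_L(M\bt\one,R_\pi L)=\Hom_L(M,L)$.

(iv) Let $I$ be a proper non-zero ideal of $L$. Then $R(I)$ is an ideal of $L'$.
It is non-zero, because the action $\alpha^+(I)\to I$ is a non-zero bimodule
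morphism. It is proper, because $\id_L\colon\alpha(\one)\to L$ does not factor
through $I$.
\end{proof}

\subsection{Generating the bimodules}

For the rest of this section we assume that $\cH$ is non-degenerate, that $L$ is
simple and $\cQ$-haploid, and that $B$ is exact. By Theorem~\ref{thm:mirror}, $L$
lies in the tensor category $\cA=\cQ_0\bt\cH$, and
\[
  \cD=\cA_L\simeq\cH_B
\]
is a tensor category. Non-degeneracy enters through the following observation,
which one checks on underlying objects:
\begin{equation}\label{eq:nondeg}
  \text{an object of $\wh\cC$ that centralises $\cH$ lies in $\wh\cQ$.}
\end{equation}

\begin{lem}\label{lem:full}
The functor $F\colon\cA\to\cZ(\cD)$ is fully faithful.
\end{lem}

\begin{proof}
By rigidity it suffices to consider morphisms from $FX$ to the unit. In $\cD$
these correspond to morphisms $f\colon X\to L$. Such a morphism is central if and
only if $\lambda^+(f\ot\id_M)=\lambda^-(f\ot\id_M)$ for all $M\in\cD$. Take
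$M=FY$ and restrict to $Y$. This gives
$c^{-1}_{Y,L}(f\ot\id_Y)=c_{L,Y}(f\ot\id_Y)$, so the image of $f$ is transparent
in $\cA$. By \eqref{eq:nondeg} and $\cQ$-haploidity, $f$ factors through $\eta$.
\end{proof}

Let $\Omega=L\ot L$ be the free bimodule on $\one$. We regard $L\ot L^*$ as a
bimodule through the left action on $L$ and the right action on $L^*$.

\begin{lem}\label{lem:generate}
There are objects $X,X'\in\cA$ and $Y'\in\cH$, and epimorphisms of bimodules
\[
  \alpha(X'\bt Y')\longrightarrow L\ot X\ot L^*\longrightarrow\Omega .
\]
\end{lem}

\begin{proof}
In steps 1--3, tensor products and duals are those of $\cD$ and $\cZ(\cD)$,
except that $L^*$ is the dual in $\cA$.

1) The object $S=F(L)$ is a commutative algebra in the tensor category
$\cZ(\cD)$. The multiplication of $L$ is an algebra morphism $m\colon S\to\one$
in $\cD$, in general not a central one. For $M\in\cD$ let
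\[
  a_M=(\id_M\ot m)\circ\sigma_{S,M}\colon\ S\ot M\to M,
\]
let $b_M\colon S\to M\ot M^*$ be its mate, and put $J=\bigcap_M\ker b_M$.

The identity $a_{M\ot M'}=(\id_M\ot a_{M'})(\sigma_{S,M}\ot\id_{M'})$ shows that
$\sigma_{S,M}$ maps $J\ot M$ into $M\ot J$. Its inverse is a mate of
$\sigma_{S,{}^*M}$ and so also preserves $J$. Thus $J$ is a central subobject of
$S$. It lies in $\ker m$, and it contains every central subobject that lies in
$\ker m$. In particular $J$ is an ideal. Put $K=S/J$. The induced morphism
$m\colon K\to\one$ kills no non-zero central subobject. Our aim is to show that
$J=0$.

2) Let $\cE=\cZ(\cD)_K$, and consider the right exact functors
\[
  i\colon\cD\to\cE,\quad M\mapsto F(\dot M)\ot_SK,\qquad\qquad
  r\colon\cE\to\cD,\quad E\mapsto E\ot_K\one .
\]
The functor $i$ is monoidal, $i(FX)=FX\ot K$, and $ri\cong\id$.

We claim that a morphism $f$ in $\cE$ with rigid target vanishes if $r(f)=0$. The
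dual of the target is a quotient of an induced module, so the target embeds in
an induced module. We may thus assume $f\colon E\to W\ot K$. Then $r(f)=0$ means
$(\id_W\ot m)f=0$. The image of the mate $W^*\ot E\to K$ is then a central
subobject killed by $m$, and the claim follows.

Let $W\subset FX$ be a central subobject, and let $M\subset FX$ be the same
subobject regarded in $\cD$. Consider the right exact sequences
\[
  W\ot K\to FX\ot K\to(FX/W)\ot K\to0,\qquad
  i(M)\to FX\ot K\to i(FX/M)\to0 .
\]
Their terms are rigid, and $r$ takes both to $M\to FX\to FX/M\to0$. By the claim,
the first arrow of either sequence composed with the second arrow of the other
is zero. So $W\ot K$ is the image of $i(M)$, and hence a quotient of
$F(\dot M)\ot K$.

3) Apply this to $W=K^*\subset S^*=F(L^*)$, and compose with the action
$K^*\ot K\to K^*$. We obtain an epimorphism $F(\dot M)\ot K\to K^*$ in $\cE$, and
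so a non-zero central morphism $F(\dot M)\to K^*$. By Lemma~\ref{lem:full}, its
composite with the inclusion into $F(L^*)$ is $F(f)$ for some non-zero
$f\colon\dot M\to L^*$. The image of $f$ generates the simple $L$-module $L^*$.
Hence the image of $F(f)$ generates the $S$-module $S^*$. But this image lies in
the submodule $K^*$. Thus $K^*=S^*$ and $J=0$.

4) As $S$ has finite length, some $b_M$ is mono. The same then holds for every
module that surjects onto $M$. By Theorem~\ref{thm:mirror}(iii) we may take
$M=FY$ with $Y\in\cH$. Written in $\cA$, the morphism
$b_{FY}\colon L\ot L\to Y\ot Y^*\ot L$ is the right $L$-linear extension of
\[
  (\id_Y\ot c^{-1}_{Y^*,L})\circ(c_{L,Y}\ot\id_{Y^*})\circ(\id_L\ot\coev_Y).
\]
This is the left action of $L$ on $\alpha^-(Y)\ot_L\alpha^+(Y^*)$, applied to
$\coev_Y\ot\eta$. So $b_{FY}$ is a monomorphism of bimodules
$\Omega\to\alpha(Z)$, with $Z=Y^*\bt Y$.

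5) For $N\in{}_L\cA_L$, let $N^\vee$ be the bimodule representing
$\Hom_{L|L}(-\ot_LN,L)$. Then $\alpha(Z)^\vee=\alpha(Z^*)$ and
$\Omega^\vee=L\ot L^*$. Testing on free bimodules gives
$\Hom_\cA(X,N^\vee)=\Hom_L(X\ot N,L)$. So, as an object of $\cA$, $N^\vee$ is the
left dual of $N$ in $\cD$, which is exact in $N$. Step 4 thus yields an
epimorphism $\alpha(Z^*)\to L\ot L^*$.

Finally, $L^*$ is a non-zero object of $\cD$, and its left dual in $\cD$ is a
quotient of some $FX$. Evaluation gives an epimorphism of right modules
$X\ot L^*\to L$. Hence $\Omega$ is a quotient of
$L\ot X\ot L^*\cong\alpha^+(X)\ot_L(L\ot L^*)$, which is a quotient of
$\alpha(X\ot Z^*)$.
\end{proof}

\subsection{Bimodules as $L'$-modules}

\begin{prop}\label{prop:bimod}
The functor $R$ is a monoidal equivalence $\wh\cB\to\wh\cP_{L'}$. It identifies
$\alpha$ with induction, including the half-braidings.
\end{prop}

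\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:affine} for the bimodule
$P=L\ot X\ot L^*$ of Lemma~\ref{lem:generate} and the epimorphism
$p\colon P\to\Omega\to L$.

(c) Every bimodule $N$ is a quotient of
$L\ot\dot N\ot L\cong\alpha^+(\dot N)\ot_L\Omega$. By Lemma~\ref{lem:generate} it
is thus a quotient of an object in the image of $\alpha$.

(b) Let $M$ be a left $L$-module. Bimodule morphisms $\alpha(Z)\to M\ot L^*$
correspond to left module morphisms $\alpha(Z)\to M$. Since $\alpha(Z)$ is the
free left module on $\pi Z$, these correspond to morphisms $\pi Z\to M$. Under
this bijection, tensoring on the left with $\alpha(W)$ corresponds to tensoring
with $\pi W$. So $R(M\ot L^*)\cong R_\pi(M)$, compatibly with the projection
morphisms. As $N\ot_LP=(N\ot X)\ot L^*$, condition (b) follows from the
properties of $R_\pi$.

(a) Consider the tensor categories $\cB^\pm=\iota^\pm(\cD)$ inside ${}_L\cA_L$.
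We first show that
\begin{equation}\label{eq:biexact}
  (M,M')\mapsto R(M\ot_LM')\quad\text{is exact in }M\in\cB^+
  \text{ and in }M'\in\cB^- .
\end{equation}
For $N\in{}_L\cA_L$, the object $R(N)\subset N\ot T$ lies in $\wh{\cA\bt\Hb}$.
So it can be computed with the right adjoint of the composite
\[
  \cA\bt\Hb\xrightarrow{\ \alpha^+\bt\,\alpha^-\ }\cB^+\bt\cB^-
  \xrightarrow{\ \ot_L\ }{}_L\cA_L .
\]
By Theorem~\ref{thm:mirror}(iii), the right adjoint of the first arrow is the
product of the forgetful functors $\cA_L\to\cA$ and $\cH_B\to\cH$, which is
exact. The second arrow commutes with the left action of $\cB^+$ and the right
action of $\cB^-$. These categories are rigid, so its right adjoint $R'$ does
too. Therefore
\[
  R'(M\ot_LM')\cong(M\bt L)\ot R'(L)\ot(L\bt M'),
\]
which is exact in $M$ and in $M'$. This proves \eqref{eq:biexact}.

By Lemma~\ref{lem:generate} there is a non-zero morphism
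$e\colon\alpha^+(X')\ot_L\alpha^-(Y')\to L$ that factors through $p$. The image
$I$ of its mate $\alpha^+(X')\to\alpha^-(Y')^*$ is non-zero and lies in both
$\cB^+$ and $\cB^-$. The same holds for its right dual ${}^*I$, which is a
quotient of $\alpha^-(Y')$. The morphism $e$ factors as
\[
  \alpha^+(X')\ot_L\alpha^-(Y')\longrightarrow I\ot_L{}^*I\longrightarrow L .
\]
The first arrow is the product of an epimorphism in $\cB^+$ and one in $\cB^-$.
The second is an epimorphism in $\cB^+$. By \eqref{eq:biexact}, $R(e)$ is epi,
and hence so is $R(p)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correspondences of braided categories}

\subsection{The inversion theorem}

It remains to determine which $L'$-modules are local. Recall $\Psi$ and $L'$ from
Definition~\ref{def:Psi}.

\begin{thm}\label{thm:main}
Let $\cQ$ be a braided pre-tensor category with simple unit, and $\cH$ a
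non-degenerate braided tensor category of moderate growth. Let $L$ be a
$\cQ$-haploid commutative algebra in $\cQ\bt\cH$, and $\cG=(\cQ\bt\cH)^{\loc}_L$.

(i) $L'$ is a $\cG$-haploid commutative algebra, and the following are
equivalent:
\begin{enumerate}
\item[(a)] $L$ is simple;
\item[(b)] $\Psi$ is an equivalence of braided monoidal categories
  $\wh\cQ\simeq\big(\wh{\cG\bt\Hb}\big)^{\loc}_{L'}$;
\item[(c)] $L'$ is simple.
\end{enumerate}
In this case $\cQ$ corresponds to the local $L'$-modules of finite length. If
$\cH$ is finite, then $L'\in\cG\bt\Hb$ and $\cQ\simeq(\cG\bt\Hb)^{\loc}_{L'}$.

(ii) The same holds without the growth condition, provided that the largest
subalgebra $B$ of $L$ in $\cH$ is exact, for instance if $B=\one$.

(iii) Suppose that $\cQ$ has a twist, that $\cH$ is ribbon, and that $L$ is
Frobenius with $\theta_L=\id$. Then $\theta_{L'}=\id$ and $\Psi$ preserves
twists.
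\end{thm}

\begin{proof}[Proof of (i) and (ii)]
The first assertion and (c)$\Rightarrow$(a) are contained in
Lemma~\ref{lem:Lprime}. Ideals of $L'$ are local modules and the unit of $\cQ$ is
simple, so (b) implies (c).

Assume (a). Then $B$ is exact, by Theorem~\ref{thm:mirror} or by hypothesis, so
Proposition~\ref{prop:bimod} applies. By Lemma~\ref{lem:local}, the module $R(N)$
is local if and only if the bimodule $N$ has a half-braiding $\tau$ in $\wh\cB$
with
\begin{equation}\label{eq:tau}
  \tau_{N,\alpha(Z)}=\sigma^{-1}_{\alpha(Z),N}\qquad\text{for all }Z\in\wh\cP .
\end{equation}

1) Let $U\in\wh\cQ$. With the half-braiding $c^{-1}_{-,U}$, it centralises the
image of $\pi$ in $\cZ(\wh\cC)$. By \eqref{eq:Zbimod}, $\alpha^-(U)$ thus has a
half-braiding that satisfies \eqref{eq:tau}. So $\Psi=R\circ\alpha^-$ is a
monoidal functor from $\wh\cQ$ to local $L'$-modules. It is fully faithful by
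Theorem~\ref{thm:mirror}(i). It is braided, because by Lemma~\ref{lem:local} the
braiding of $\Psi(U)$ and $\Psi(V)$ is the image under $R$ of
$\tau^{-1}_{\alpha^-V,\alpha^-U}=\alpha^-(c_{U,V})$.

2) Conversely, let $(N,\tau)$ satisfy \eqref{eq:tau}. The component
$\tau_{N,\Omega}$ is a bimodule morphism $N\ot L\to L\ot N$. Define the left
$L$-linear morphism
\[
  \delta=\tau_{N,\Omega}\circ(\id_N\ot\eta)\colon\ N\to L\ot N .
\]
We use naturality of $\tau$ with respect to the bimodule morphisms
$m\colon\Omega\to L$ and $\id\ot\eta\ot\id\colon\Omega\to\Omega\ot_L\Omega$.
Together with multiplicativity of $\tau$, it gives
\[
  \lambda\circ\delta=\id_N,\qquad
  (\id_L\ot\delta)\circ\delta=(\id_L\ot\eta\ot\id_N)\circ\delta .
\]
So $\delta$ is a descent datum for the functor $L\ot-$ from $\wh\cC$ to left
$L$-modules. As $L$ is rigid and non-zero, this functor is exact and faithful,
hence comonadic by Beck's theorem. Therefore the action induces an isomorphism of
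left modules $L\ot W\cong N$, where $W\subset N$ is the equaliser of $\delta$ and
$\eta\ot\id_N$.

3) For $X\in\cH$, the two bimodules $\Omega\ot_L\alpha^\pm(X)$ are both equal to
$L\ot X\ot L$. Compute the half-braiding of $N$ with this bimodule in both ways,
using multiplicativity and \eqref{eq:tau}, and restrict along
$\id_N\ot\id_X\ot\eta$. The result is
\[
  (\id_L\ot c^{-1}_{X,N})\circ(\delta\ot\id_X)
  =(\id_L\ot c_{N,X})\circ(\delta\ot\id_X).
\]
On $W\ot X$ we may replace $\delta$ by $\eta\ot\id$. The morphism
$\eta\ot\id_{X\ot N}$ is mono because $L\ot-$ is faithful, and
$X\ot W\to X\ot N$ is mono. So $c^{-1}_{X,W}=c_{W,X}$, and $W\in\wh\cQ$ by
\eqref{eq:nondeg}.

4) Naturality of $\tau$ with respect to $m\colon\alpha^+(L)\to L$, combined with
\eqref{eq:tau}, gives $\rho=\lambda\circ c^{-1}_{L,N}$. The same formula
determines the right action of $\alpha^-(W)$ from its left action. Hence
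$N\cong\alpha^-(W)$ as bimodules, and $\Psi$ is essentially surjective. This
proves (b).

An equivalence preserves the objects of finite length. If $\cH$ is finite, then
$T$ and $L'$ have finite length, and an $L'$-module has finite length if and only
if its underlying object has.
\end{proof}

\begin{proof}[Proof of (iii)]
The twist of $\Hb$ is $\theta^{-1}$. The object $T$ represents the functor
$X\bt Y\mapsto\Hom(X\ot Y,\one)$, on which $\theta_X\ot\theta_Y^{-1}$ acts
trivially because $\cH$ is ribbon. So $\theta_T=\id$.

Put $W=U\ot T$, so that $\theta_W=\theta_U\ot\id_T$, and let
$j\colon\Psi(U)\to W\ot L$ be the inclusion. As $\Psi(U)$ is local and
$\theta_L=\id$, the twist $\theta_{\Psi(U)}$ is $L$-linear. Thus
\[
  j\circ\theta_{\Psi(U)}=\theta_{W\ot L}\circ j\qquad\text{and}\qquad
  j\circ\Psi(\theta_U)=(\theta_W\ot\id_L)\circ j
\]
are both $L$-linear. By naturality of the twist they agree after composition with
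$\id_W\ot\varepsilon$, where $\varepsilon$ is the counit. For a Frobenius
algebra, a module morphism to $W\ot L$ is determined by this composite. Hence
$\theta_{\Psi(U)}=\Psi(\theta_U)$.
\end{proof}

\subsection{Consequences and limits}

Since nothing was assumed about duals in $\cQ$, they can now be inherited from
$\cG$.

\begin{cor}\label{cor:inherit}
In the situation of Theorem~\ref{thm:main}, let $\cH$ be finite and $L$ simple.

(i) If $\cG$ is a tensor category of moderate growth, then $\cQ$ is rigid.

(ii) If $\cG$ is a finite tensor category, then so is $\cQ$. If $\cG$ is also
non-degenerate, then so is $\cQ$.

(iii) If $\cG$ and $\cH$ are fusion categories, then so is $\cQ$.
\end{cor}

\begin{proof}
In each case $L'$ is a simple commutative algebra in the tensor category
$\cG\bt\Hb$, which has moderate growth. By Theorem~\ref{thm:exact} its modules
form a tensor category, and by Lemma~\ref{lem:local} so do its local modules.
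This gives (i).

Modules over an algebra in a finite tensor category form a finite category. The
local modules over a simple commutative algebra in a non-degenerate braided
finite tensor category form a non-degenerate category
\cite[Theorem 1.1(3)]{SY2}. This gives (ii).

In case (iii) the unit $L'$ is a projective $L'$-module, and a tensor category
with projective unit is semisimple.
\end{proof}

\begin{rem}
Allowing non-rigid $\cQ$ also covers algebras that are not $\cQ$-haploid. Let
$\Gamma$ be the largest subobject of $L$ in $\cQ$, and suppose that the algebras
$\Gamma$ and $L$ are simple. By \eqref{eq:transitive}, Theorem~\ref{thm:main}
applies with $\cQ_\Gamma^{\loc}$ in place of $\cQ$. It expresses
$\cQ_\Gamma^{\loc}$ through $\cG$ and $\Hb$, in analogy with
\cite[Proposition 7.1]{FFRS}.
\end{rem}

\begin{rem}\label{rem:sharp}
(i) Non-degeneracy cannot be dropped. Take $L=\one$, so that $L'=T$. For
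transparent $X\in\cH$ the module $X\ot T$ is local, and it lies in the image of
$\Psi$ only if $X$ is a sum of copies of $\one$.

(ii) The theorem fails for algebras $L$ of infinite length. Let
$\Bbbk=\mathbb C$, let $\cQ$ be the category of finite-dimensional vector
spaces, and let $\cH$ consist of the finite-dimensional $\mathbb Z^2$-graded
spaces, with braiding $2^{ab'}$ between the degrees $(a,b)$ and $(a',b')$. Then
$\cH$ is non-degenerate and of moderate growth. Put
$\Lambda=\mathbb Z\times0$, and let $L$ be the group algebra of $2\Lambda$. It is
simple, commutative and $\cQ$-haploid.

The local $L$-modules are those supported on $\Lambda$. So $L'$ is supported on
the subgroup $\{(x,y)\in\Lambda\times\Lambda\mid x+y\in2\Lambda\}$, with
one-dimensional components. This subgroup has index two in its orthogonal
complement $\Lambda\times\Lambda$. Hence $L'$ has two simple local modules,
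whereas $\cQ$ has one simple object.

(iii) For $\cH$ of superexponential growth, the implication
(a)$\Rightarrow$(b) is proved here only when $B$ is exact. We do not know whether
it holds without this proviso.
\end{rem}

\begin{rem}\label{rem:additive}
In \cite[Theorem 7.6]{FFRS} the category $\cQ$ need not be abelian. The
hypothesis on traces of idempotents, called separability there, can be removed
in that setting too. We use the notation and numbering of \cite{FFRS}.
Separability serves to show that $E_{\one\times T}(L)\cong\one\times T$, and that
the two locally induced algebras in Proposition 7.1 have non-zero dimension.

Write $L\cong\bigoplus_jL_j\times U_j$ with $U_j$ simple and $L_0\cong\one$. By
Proposition 6.23, the local module $E_T(U_j\times\one)$ is a multiple of $T$. By
Proposition 4.4 the multiplicity is $\dim\Hom(T,U_j\times\one)=\delta_{j,0}$.
Hence $E_{\one\times T}(L)\cong L_0\times T\cong\one\times T$. By Remark 4.6 and
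the symmetry of the $s$-matrix,
\[
  \dim E_L(\one\times T)=\dim E_{\one\times T}(L)=\dim T\ne0 .
\]
So Proposition 7.1 applies and yields \eqref{eq:coset}, with $\cQ$ replaced by
its Karoubian envelope.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
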